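\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Comb}{\mathrm{Comb}}

\title{Integral tests for collisions of random walks on comb graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for two independent random walks on a comb graph to collide infinitely often. If a tooth of length $\varrho(\|z\|_\infty)$ is attached to each $z\in\Z^2$, where $\varrho$ is an arbitrary non-decreasing function, this happens exactly when
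\[
\sum_{k\ge1}\frac{\log(2+\varrho(k))}{k\,(1+\varrho(k))}=\infty .
\]
This turns the leading-order phase transition of De Ambroggio, Nitzschner and Scali into an exact criterion. The same test holds over supercritical planar percolation clusters, and a similar one over $\Z$ and over pre-fractal graphs. Without the logarithm, the series decides whether infinitely many collisions occur on the base. We also characterize all laws of i.i.d.\ tooth lengths over $\Z$ and $\Z^2$ that give infinitely many collisions. In particular, the critical tail exponent $1/3$ over $\Z$ belongs to the infinite collision phase.
\end{abstract}
\maketitle

\section{Introduction}

This article determines how long the teeth of a comb graph can be before two independent random walks on it stop meeting infinitely often. Krishnapur and Peres~\cite{KP} discovered that infinite teeth can make the number of meetings finite although each walk is recurrent. For combs over $\Z^2$, over planar percolation clusters and over pre-fractal graphs, De Ambroggio, Nitzschner and Scali~\cite{DNS} found the critical exponent within a one-parameter family of growing teeth. For the same base graphs, we decide the question for \emph{every} non-decreasing radial profile.

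Let $\tilde G=(\tilde V,\tilde E)$ be an infinite, connected, recurrent graph of bounded degree with a root $o$, and let $f:\tilde V\to\N\cup\{\infty\}$, where $\N=\{0,1,\dots\}$. The graph $G=\Comb(\tilde G,f)$ has vertex set
\[
V=\{(v,h)\in\tilde V\times\N : h\le f(v)\}.
\]
Its edges join $(u,0)$ to $(v,0)$ for $\{u,v\}\in\tilde E$, and $(v,h)$ to $(v,h+1)$ for $h<f(v)$. We identify $v$ with $(v,0)$ and call $\tilde V$ the \emph{base}. For independent discrete-time simple random walks $X,Y$ on $G$ with a common starting point, put
\[
\cZ_1=\sum_{t\ge0}\one\{X_t=Y_t\},\qquad \cZ_0=\sum_{t\ge0}\one\{X_t=Y_t\in\tilde V\}.
\]
By~\cite[Proposition 2.1]{BPS}, either $\cZ_1=\infty$ almost surely (the \emph{infinite collision property}) or $\cZ_1<\infty$ almost surely (the \emph{finite collision property}), regardless of the starting point.

Let $\varrho:\N\to\N\cup\{\infty\}$ be non-decreasing. No other regularity is assumed, and in all series a term with $\varrho(k)=\infty$ is read as $0$. First let $\tilde G$ have volume growth $k^\alpha$ and resistance growth $k^{\beta-\alpha}$, in the sense of \eqref{VG} and \eqref{RG} below. Examples are $\Z$, with $\alpha=1$ and $\beta=2$, and the Sierpi\'nski gasket graph. Theorem~\ref{thm:fractal} states that for $f(v)=\varrho(d_{\tilde G}(o,v))$,
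\begin{equation}\label{intro:fractal}
G\text{ has the infinite collision property}\iff
\sum_{k\ge1}k^{\beta-\alpha-1}\,\frac{\log(2+\varrho(k))}{1+\varrho(k)}=\infty .
\end{equation}
Next let $\tilde G$ be $\Z^2$, or almost any realization of the infinite cluster of supercritical bond percolation on $\Z^2$. Theorem~\ref{thm:planar} states that for $f(v)=\varrho(\|v\|_\infty)$,
\begin{equation}\label{intro:planar}
G\text{ has the infinite collision property}\iff
\sum_{k\ge1}\frac{\log(2+\varrho(k))}{k\,(1+\varrho(k))}=\infty .
\end{equation}
The theorems of~\cite{DNS} are the cases $\varrho(k)=\lfloor k^\gamma\rfloor$ of \eqref{intro:fractal} and $\varrho(k)=\lfloor\log^\gamma(k\vee1)\rfloor$ of \eqref{intro:planar}.

In both settings we also prove that $\cZ_0=\infty$ almost surely exactly when the series diverges after the factor $\log(2+\varrho(k))$ is deleted. There are therefore two transitions inside the window left open in~\cite{DNS}. For example, over $\Z^2$ with $\varrho(k)=\lfloor\log k\,(\log\log k)^\gamma\rfloor$ for large $k$, almost surely
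\[
\begin{cases}
\cZ_0=\cZ_1=\infty, & \text{if }\gamma\le1,\\
\cZ_0<\infty\text{ and }\cZ_1=\infty, & \text{if }1<\gamma\le2,\\
\cZ_1<\infty, & \text{if }\gamma>2 .
\end{cases}
\]
The same three regimes occur over a pre-fractal base for $\varrho(k)=\lfloor k^{\beta-\alpha}\log^\gamma k\rfloor$.

Finally, let $\tilde G=\Z^d$ with $d\in\{1,2\}$, and let the $f(v)$ be i.i.d.\ with an arbitrary law on $\N\cup\{\infty\}$. Theorem~\ref{thm:iid} states that for almost every realization,
\begin{equation}\label{intro:iid}
G\text{ has the infinite collision property}\iff
\sum_{k\ge1}\frac{\bE[\log(2+f(0)\wedge k)]}{k^{d-1}\,(1+\bE[f(0)\wedge k])^{2-d/2}}=\infty .
\end{equation}
If $\bP(f(0)>k)$ is of order $k^{-\gamma}$ with $\gamma>0$, this condition reads $\gamma\ge1/3$ over $\Z$ and $\gamma\ge1$ over $\Z^2$.

\medskip
\textbf{Related work.} Combs over $\Z$ with finite teeth were studied by Chen, Wei and Zhang~\cite{CWZ}. Barlow, Peres and Sousi~\cite{BPS} showed that the profile $|x|^\gamma$ gives the infinite collision property exactly when $\gamma\le1$. Their Green kernel criterion also gives this property over $\Z^2$ for $\varrho(k)=\log^\gamma k$ with $\gamma\le1$, and the case $\gamma>1$ was settled in~\cite{DNS}.

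To our knowledge, results beyond the leading order have so far been confined to the base $\Z$. There, Chen and Chen~\cite{CC} proved that $\sum_k(1\vee\max_{|x|\le k}f(x))^{-1}=\infty$ is sufficient for infinitely many collisions, and that the profile $|x|\log^\gamma|x|$ gives finitely many if $\gamma>2$. De Ambroggio, Ng, Nitzschner and Scali~\cite{DNNS} recently showed that this profile gives infinitely many collisions if $1<\gamma\le2$. Both statements about this profile follow from \eqref{intro:fractal}. For non-decreasing radial profiles, the series of Chen and Chen turns out to be the exact test for collisions on the base.

For i.i.d.\ teeth over $\Z$ with $\bP(f(0)>k)\sim Ck^{-\gamma}$, the article~\cite{DNNS} answers a question of~\cite{BPS} by proving the infinite collision property for $\gamma>1/3$ and the finite collision property for $\gamma<1/3$. The latter regime goes back to Koops~\cite{Koops}. The test \eqref{intro:iid} decides the remaining case $\gamma=1/3$, removes all assumptions on the law, and covers $\Z^2$ as well.

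\medskip
\textbf{Strategy of the proof.} A collision at height $h$ is followed on average by order $h$ further collisions at comparable heights. We therefore give it the weight $1/(1+h)$ and apply the first and second moment methods to the total weight. The logarithm in our tests is the sum of the weights along a tooth.

The first moment criterion is the dyadic block argument of~\cite{KP,BPS}. The second moment criterion is a weighted form of~\cite[Theorem 3.1]{BPS}, in the spirit of the capacity method of~\cite{BPP}, which was applied to collisions in~\cite{Ast}. A logarithmic gain from the distribution of the height also underlies the analysis of ``strikes'' in~\cite{DNNS}.

The main task is to estimate the mean total weight up to constants when the profile may be very irregular. Where \cite{BPS,DNNS,DNS} use tail bounds for exit times and off-diagonal heat kernel estimates, we use only the $\ell^2$ norm and the Dirichlet energy of the heat kernel, adapting the on-diagonal technique of Barlow, Coulhon and Kumagai~\cite{BCK}. The resulting upper bound, Proposition~\ref{prop:key}, holds on every comb. The matching lower bounds come from monotonicity along the teeth in the radial case, and from Hardy's inequality in the i.i.d.\ case. For one class of laws over $\Z$ we also use the last-collision argument of Hutchcroft and Peres~\cite{HP}.

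\medskip
\textbf{Organization and conventions.} Section~\ref{sec:notation} contains the heat kernel estimates and Section~\ref{sec:weighted} the moment criteria. Sections~\ref{sec:fractal}, \ref{sec:planar} and~\ref{sec:iid} prove \eqref{intro:fractal}, \eqref{intro:planar} and \eqref{intro:iid}, in this order. The positive constants $c,C$ may vary between occurrences. They may depend on the base graph, on the constants in the hypotheses and, in Section~\ref{sec:iid}, on the law of $f(0)$. They never depend on times, scales or vertices.

\section{Notation and basic estimates for walks on combs}\label{sec:notation}

In this section the profile $f$ is arbitrary. We write $L_v=1+f(v)$ for the number of vertices in the tooth at $v$, and $D(U)=\{(v,h)\in V:v\in U\}$ for $U\subseteq\tilde V$. The comb is recurrent, because every excursion into a tooth ends and the horizontal steps form a simple random walk on $\tilde G$.

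\medskip
\textbf{Heat kernels and resistances.} We write $\PP_x$ for the law of one walk and $\PP_{x,y}$ for that of the pair. Let $\tau_B$ be the exit time of $B\subseteq V$ and $H_z$ the hitting time of $z$. The kernels
\[
q^B_t(x,y)=\frac{\PP_x(X_t=y,\ t<\tau_B)}{\deg(y)},\qquad q_t=q_t^V,\qquad g_B=\sum_{t\ge0}q_t^B
\]
are symmetric. For $u:V\to\mathbb R$, let $\|u\|^2=\sum_y u(y)^2\deg(y)$, and let $\cE(u)$ be the sum of $(u(x)-u(y))^2$ over all edges $\{x,y\}$. Effective resistance is denoted by $R$. It is a metric on vertices, and between subsets of the base it takes the same value in $G$ as in $\tilde G$. For $x\in B\subsetneq V$ we use the standard facts (see~\cite{Barlow} and~\cite[Section 3.1]{BPS})
\begin{gather}
g_B(y,x)\le g_B(x,x)=R(x,B^c),\qquad (u(x)-u(y))^2\le R(x,y)\,\cE(u),\label{eq:res}\\
\|q_t^B(x,\cdot)\|^2=q^B_{2t}(x,x)\ge q^B_{2t+1}(x,x).\label{eq:even}
\end{gather}
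For $z\in B$, the strong Markov property gives
\[
q_t^B(x,y)-q_t^{B\setminus\{z\}}(x,y)=\sum_{s\le t}\PP_x(H_z=s<\tau_B)\,q^B_{t-s}(z,y).
\]
By the Cauchy--Schwarz inequality it follows that, for $B\subseteq V$ and $T\le\infty$,
\begin{equation}\label{eq:conv}
\sum_{t\le T}\big(q_t^B(x,y)-q_t^{B\setminus\{z\}}(x,y)\big)^2\le\sum_{t\le T}q_t^B(z,y)^2 .
\end{equation}
The subtracted term vanishes if every path from $x$ to $y$ visits $z$.

On a recurrent graph, the tail $\sigma$-field of $(X,Y)$ is trivial under each $\PP_{x,y}$; see the proof of~\cite[Proposition 2.1]{BPS}. The pair can move between any two diagonal states with positive probability. Hence, for $\kappa\in\{0,1\}$,
\begin{equation}\label{eq:01}
\PP_{x,x}(\cZ_\kappa=\infty)\text{ equals $0$ or $1$ and does not depend on $x$.}
\end{equation}
We will often sum by parts: if $p_0\ge\dots\ge p_n\ge p_{n+1}=0$, then
\begin{equation}\label{eq:abel}
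\sum_{j=0}^np_jx_j=\sum_{j=0}^n(p_j-p_{j+1})(x_0+\dots+x_j),
\end{equation}
so the left-hand side is monotone in the partial sums of $(x_j)$.

\medskip
\textbf{Weights.} To treat $\cZ_0$ and $\cZ_1$ together, fix $\kappa\in\{0,1\}$ and put
\[
w(v,0)=1,\qquad w(v,h)=\frac{\kappa}{1+h}\quad(h\ge1),\qquad
\varphi(r)=\frac{1+\kappa\log r}{r}\quad(r\ge1),
\]
with $\varphi(\infty)=0$. The function $\varphi$ is non-increasing, $r\varphi(r)$ is non-decreasing, and
\begin{equation}\label{eq:harm}
\tfrac12n\varphi(n)\le\sum_{h<n}w(v,h)\le n\varphi(n)\qquad\text{for integers }1\le n\le L_v .
\end{equation}
For real $\ell\ge1$, let $\xi_v(\ell)=1+\kappa\log(L_v\wedge\ell)$. The quantities to be estimated are
\[
a_t(x)=q_{2\lfloor t/2\rfloor}(x,x),\qquad b_t(x)=\sum_{y\in V}w(y)\,q_t(x,y)^2\le1 .
\]

\begin{lem}\label{lem:energy}
The sequence $a_t(x)$ is non-increasing in $t$. Fix $x\in V$ and $t\ge0$, and let $u=q_t(x,\cdot)+q_{t+1}(x,\cdot)$. Then
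\begin{equation}\label{eq:energy}
u(y)^2\le4a_t(x)a_t(y),\qquad \|u\|^2\le4a_t(x),\qquad \cE(u)\le\frac{4a_t(x)}{t+1}.
\end{equation}
Moreover, for $1\le\ell\le\sqrt{t+1}$,
\begin{align}
\sum_{v\in\tilde V}(L_v\wedge\ell)\,u(v)^2&\le32\,a_t(x),\label{eq:mass}\\
b_t(x)&\le2\sum_{v\in\tilde V}\xi_v(\ell)\,u(v)^2+16\,\varphi(\ell)\,a_t(x).\label{eq:tobase}
\end{align}
\end{lem}

\begin{proof}
The transition operator $P$ is a self-adjoint contraction for $\|\cdot\|$. Thus $q_t(x,x)=\int r^t\,d\nu(r)$ for a finite measure $\nu$ on $[-1,1]$, which gives the monotonicity. With $n=\lfloor t/2\rfloor$ we have $q_t(x,y)=\langle P^{t-2n}q_n(x,\cdot),q_n(y,\cdot)\rangle\le\sqrt{a_t(x)a_t(y)}$, and the first bound in \eqref{eq:energy} follows. The other two follow from
\[
\|u\|^2=\int(1+r)^2r^{2t}\,d\nu,\qquad \cE(u)=\int(1-r)(1+r)^2r^{2t}\,d\nu,
\]
since $r^{2t}\le|r|^tr^{2n}$ and $(1-r^2)|r|^t\le2/(t+1)$.

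Let $\cE_v(u)$ be the energy of $u$ on the tooth at $v$, and let $n_v=L_v\wedge\lfloor\ell\rfloor\ge\frac12(L_v\wedge\ell)$. For $h,h'<n_v$,
\begin{equation}\label{eq:osc}
u(v,h)^2\le2u(v,h')^2+2\ell\,\cE_v(u).
\end{equation}
Take $h=0$ and sum over $h'<n_v$ and over $v$. This gives $\sum_vn_vu(v)^2\le2\|u\|^2+2\ell^2\cE(u)\le16a_t(x)$, which implies \eqref{eq:mass}.

For \eqref{eq:tobase}, use \eqref{eq:osc} with $h'=0$ at the heights $h<n_v$. At any remaining height, $w(v,h)\le1/\ell\le\varphi(\ell)$. By \eqref{eq:harm} and $\xi_v(\ell)\le\ell\varphi(\ell)$,
\[
\sum_hw(v,h)u(v,h)^2\le2\xi_v(\ell)u(v)^2+2\varphi(\ell)\ell^2\cE_v(u)+\varphi(\ell)\sum_hu(v,h)^2 .
\]
Now sum over $v$, and use $q_t(x,\cdot)\le u$ and \eqref{eq:energy}.
\end{proof}

\begin{prop}\label{prop:key}
Let $x\in\tilde V$ and $t\ge1$. For every finite non-empty $A\subseteq\tilde V$,
\begin{equation}\label{eq:diag}
a_t(x)\le\frac{C}{\sum_{v\in A}(L_v\wedge\sqrt t)}+\frac Ct\max_{v\in A}R(x,v).
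\end{equation}
For every $1\le\ell\le\sqrt t$,
\begin{equation}\label{eq:key}
b_t(x)\le C\varphi(\ell)\,a_t(x)\bigg(1+\ell\sum_{\substack{v\in\tilde V:\ L_v<\ell\\ d_{\tilde G}(x,v)\le t+1}}a_t(v)\bigg).
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:energy} at the even time $2\lfloor t/2\rfloor\ge t-1$, with $\ell=\sqrt t$. For $v\in A$, \eqref{eq:res} and \eqref{eq:energy} give
\[
a_t(x)^2\le u(x)^2\le2u(v)^2+8R(x,v)\,a_t(x)/t .
\]
Average over $v\in A$ with weights $L_v\wedge\sqrt t$, use \eqref{eq:mass}, and divide by $a_t(x)$. This proves \eqref{eq:diag}.

For \eqref{eq:key}, apply the lemma at time $t$ and split the sum in \eqref{eq:tobase}. If $L_v\ge\ell$, then $\xi_v(\ell)=\varphi(\ell)(L_v\wedge\ell)$, and these terms are controlled by \eqref{eq:mass}. For the other terms we use $\xi_v(\ell)\le\ell\varphi(\ell)$ and $u(v)^2\le4a_t(x)a_t(v)$, noting that $u(v)=0$ if $d_{\tilde G}(x,v)>t+1$.
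\end{proof}

\section{Weighted collision counts}\label{sec:weighted}

In this section we reduce the collision problem to estimates on
\[
M_T^U(x)=\sum_{t=0}^T\sum_{y\in D(U)}w(y)\,q_t(x,y)^2,\qquad M_T(x)=M_T^{\tilde V}(x)=\sum_{t=0}^Tb_t(x),
\]
where $U\subseteq\tilde V$ and $T\le\infty$. We then bound these quantities from below for radial profiles.

\subsection{The two criteria}
The first lemma shows that starting high in a tooth adds only a bounded amount of weight, apart from a constant factor. The unweighted count does not have this property.

\begin{lem}\label{lem:start}
For all $(v,h)\in V$ and all $T$, we have $M_T((v,h))\le6+2M_T(v)$.
\end{lem}

\begin{proof}
Assume $h\ge1$. Let $B=\{(v,j)\in V:j\ge1\}$ and $\Gamma(i,j)=\sum_{t\ge0}q_t^B((v,i),(v,j))^2$. By \eqref{eq:conv} for the unkilled walk with $z=v$,
\[
M_T((v,h))\le2M_T(v)+2\sum_{j\ge1}\frac{\Gamma(h,j)}{1+j}.
\]
By \eqref{eq:even} and \eqref{eq:res}, $\sum_j\Gamma(i,j)\le R((v,i),B^c)=i$. Hence the terms with $j\ge h/2$ contribute at most $2$ to the last sum.

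Let $1\le j<h/2$. For $j<i\le h$, \eqref{eq:conv} gives $\Gamma(h,j)\le\Gamma(i,j)=\Gamma(j,i)$. Averaging over these $i$ yields $\Gamma(h,j)\le j/(h-j)\le2j/h$. So the terms with $j<h/2$ contribute at most $1$.
\end{proof}

\begin{prop}\label{prop:criteria}
\leavevmode
\begin{enumerate}
\item If $M_\infty(o)<\infty$, then $\cZ_\kappa<\infty$ almost surely.
\item Suppose that there are finite times $T_n$ and sets $U_n\subseteq\tilde V$ such that
\[
M_{T_n}^{U_n}(o)\to\infty\qquad\text{and}\qquad\sup_{v\in U_n}M_{T_n}(v)\le C\,M_{T_n}^{U_n}(o).
\]
Then $\cZ_\kappa=\infty$ almost surely.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:01} we may work under $\PP_{o,o}$.

(1) For $B\subseteq V$, let $W(B)=\sum_tw(X_t)\one\{X_t=Y_t\in B\}$. Degrees are bounded, so $\EE_{o,o}[W(V)]\le CM_\infty(o)<\infty$. In particular $\cZ_0<\infty$, which settles the case $\kappa=0$.

Let $\kappa=1$. Then every finite set contains finitely many collisions. For $v\in\tilde V$ and $n\ge0$, put
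\[
Q_{v,n}=\{(v,h)\in V:2^n\le h<2^{n+1}\},\qquad Q^+_{v,n}=\{(v,h)\in V:2^{n-1}<h<2^{n+2}\}.
\]
For $x\in Q_{v,n}$ and $B=Q^+_{v,n}$, we have $w\ge2^{-n-2}$ on $B$ and $R(x,B^c)\ge2^{n-2}$. By \eqref{eq:even} and \eqref{eq:res},
\[
\EE_{x,x}[W(B)]\ge2^{-n-2}\sum_{t\ge0}q^B_{2t}(x,x)\ge2^{-n-3}R(x,B^c)\ge2^{-5}.
\]
By the strong Markov property, a collision occurs in $Q_{v,n}$ with probability at most $2^5\,\EE_{o,o}[W(Q^+_{v,n})]$. Each vertex lies in at most three of the sets $Q^+_{v,n}$, so these probabilities are summable. Thus only finitely many of the finite sets $Q_{v,n}$ contain a collision. These sets cover $V\setminus\tilde V$, so $\cZ_1<\infty$.

(2) Write $T=T_n$ and $U=U_n$, and let
\[
W_n=\sum_{t=0}^{T}\frac{w(X_t)}{\deg(X_t)^2}\,\one\{X_t=Y_t\in D(U)\}\le\cZ_\kappa .
\]
Then $\EE_{o,o}[W_n]=M_T^U(o)$. By the Markov property and Lemma~\ref{lem:start}, for large $n$,
\[
\EE_{o,o}[W_n^2]\le2M_T^U(o)\sup_{y\in D(U)}M_T(y)\le C\,M_T^U(o)^2 .
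\]
The Paley--Zygmund inequality gives $\PP_{o,o}(\cZ_\kappa\ge\frac12M_T^U(o))\ge c$. Let $n\to\infty$ and apply \eqref{eq:01}.
\end{proof}

\subsection{A lower bound for radial profiles}
Let $|v|$ denote $d_{\tilde G}(o,v)$ in Section~\ref{sec:fractal} and $\|v\|_\infty$ in Section~\ref{sec:planar}, and let $B_k=\{v\in\tilde V:|v|\le k\}$. For a non-decreasing $\varrho:\N\to\N\cup\{\infty\}$, put $L(k)=1+\varrho(k)$. We only need the profile to be radial up to a constant factor $C_0$:
\begin{equation}\label{Rad}\tag{Rad}
L(|v|)\le L_v\le C_0\,L(|v|)\qquad\text{for all }v\in\tilde V .
\end{equation}
This includes $f(v)=\varrho(|v|)$. Given $\delta\in[0,1]$, set
\[
S(K)=\sum_{k=0}^K(k+1)^{\delta-1}\varphi(L(k)),\qquad K\le\infty .
\]
The terms of this sum are non-increasing.

\begin{lem}\label{lem:lower}
Assume \eqref{Rad} and
\begin{equation}\label{eq:reslower}
R(o,\tilde V\setminus B_j)\ge c\sum_{k=0}^j(k+1)^{\delta-1}\qquad\text{for all }j\ge0 .
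\end{equation}
There is a constant $C_1$ such that $M_T^{B_K}(o)\ge cS(K)$ whenever $L(K)<\infty$ and
\[
T\ge C_1\,R(o,\tilde V\setminus B_K)\,|B_K|\,L(K).
\]
\end{lem}

\begin{proof}
Let $F(y)=\sum_{t\le T}q_t(y,o)^2$ and $D_j=D(B_j)$. Put $\mu_j=\sum_{y\in D_j}F(y)$ and $\mu_{-1}=0$. By \eqref{eq:conv}, $F(v,h)$ is non-increasing in $h$, and so is $w(v,h)$. For $v\in B_K$, Chebyshev's sum inequality and \eqref{eq:harm} give
\[
\sum_hw(v,h)F(v,h)\ge\tfrac12\varphi(L_v)\sum_hF(v,h).
\]
Since $\varphi(L_v)\ge\varphi(L(|v|))/C_0$, we obtain
\begin{equation}\label{eq:layers}
M_T^{B_K}(o)\ge c\sum_{j=0}^K\varphi(L(j))\,(\mu_j-\mu_{j-1}).
\end{equation}

Fix $j\le K$ and write $R_j=R(o,\tilde V\setminus B_j)=g_{D_j}(o,o)$. By \eqref{eq:res}, $\EE_o[\tau_{D_j}]\le R_j\sum_{y\in D_j}\deg(y)\le T$ if $C_1$ is large enough. Therefore
\[
\sum_{t\ge2T+2}q_t^{D_j}(o,o)\le\PP_o(\tau_{D_j}>2T+2)\,R_j\le R_j/2 .
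\]
Using \eqref{eq:even}, we deduce
\[
\mu_j\ge c\sum_{t\le T}q^{D_j}_{2t}(o,o)\ge\frac c2\sum_{t\le2T+1}q_t^{D_j}(o,o)\ge\frac c4R_j .
\]
The lemma now follows from \eqref{eq:layers}, \eqref{eq:reslower} and \eqref{eq:abel}.
\end{proof}

\section{Collisions on combs over fractal graphs}\label{sec:fractal}

In this section $|v|=d_{\tilde G}(o,v)$, and we make the same assumptions on the base as~\cite[Section 3]{DNS}. Namely, $\tilde G$ has bounded degree, and there are $\alpha\in[1,2]$ and $\beta\in[2,\alpha+1]$ with $\beta>\alpha$ such that, for all $u,v\in\tilde V$ and $k\ge1$,
\begin{gather}
ck^\alpha\le|\{z\in\tilde V:d_{\tilde G}(v,z)\le k\}|\le Ck^\alpha,\label{VG}\tag{VG}\\
c\,d_{\tilde G}(u,v)^{\beta-\alpha}\le R(u,v)\le C\,d_{\tilde G}(u,v)^{\beta-\alpha}.\label{RG}\tag{RG}
\end{gather}
Put $\delta=\beta-\alpha\in(0,1]$. These assumptions imply $R(o,\tilde V\setminus B_k)\ge ck^\delta$ for $k\ge1$; see~\cite[Lemma 2.2]{BCK} and~\cite[Section 3]{DNS}. Thus $\tilde G$ is recurrent and satisfies \eqref{eq:reslower}.

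\begin{thm}\label{thm:fractal}
Let $\tilde G$ have bounded degree and satisfy \eqref{VG} and \eqref{RG}. Let $f$ satisfy \eqref{Rad}, and let $\kappa\in\{0,1\}$. On $\Comb(\tilde G,f)$, we have $\cZ_\kappa=\infty$ almost surely if
\[
\sum_{k\ge1}k^{\beta-\alpha-1}\,\frac{\log^\kappa(2+\varrho(k))}{1+\varrho(k)}=\infty,
\]
and $\cZ_\kappa<\infty$ almost surely otherwise.
\end{thm}

The series diverges exactly when $S(\infty)=\infty$. For $k\ge1$, define
\[
\hat L(k)=L(k)\wedge k^\beta,\qquad \theta_k=k^\beta\hat L(k).
\]
The time scales $\theta_k$ increase strictly from $\theta_1=1$ to infinity.

\begin{lem}\label{lem:upperfractal}
For all $K\ge1$, all integers $T\le\theta_K$ and all $x\in\tilde V$, we have $M_T(x)\le C(1+S(K))$.
\end{lem}

\begin{proof}
Let $k\ge2$ and let $s\in(\theta_{k-1},\theta_k]$ be real. Put $t=\lceil s\rceil$ and
\[
\ell=\ell(s)=\hat L(k-1)\vee(s/k^\beta).
\]
Since $\hat L(k-1)^2\le\theta_{k-1}<s\le k^{2\beta}$, we have
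\[
1\le\ell\le L(k)\wedge\sqrt t,\qquad s\le k^\beta\ell\le2^\beta s .
\]
By \eqref{VG}, for a large constant $\Lambda$ and every $z\in\tilde V$, the set $A=\{v:d_{\tilde G}(z,v)\le\Lambda k\}\setminus B_k$ has at least $k^\alpha$ elements. Each of them satisfies $L_v\ge\ell$. Hence \eqref{eq:diag} and \eqref{RG} give
\[
a_t(z)\le\frac C{k^\alpha\ell}+\frac{Ck^\delta}s\le\frac{Ck^\delta}s\qquad\text{for all }z\in\tilde V .
\]
Every $v$ with $L_v<\ell$ lies in $B_k$. So the bracket in \eqref{eq:key} is at most $1+C\ell k^{\alpha+\delta}/s\le C$, and
\begin{equation}\label{eq:bfractal}
b_{\lceil s\rceil}(x)\le Ck^\delta\,\varphi(\ell(s))/s .
\end{equation}

Let $\Phi(r)=\int_r^\infty\varphi(y)\,dy/y=(1+\kappa+\kappa\log r)/r$, so that $\Phi\le2\varphi$. Splitting the range of integration at $k^\beta\hat L(k-1)$ gives
\[
\int_{\theta_{k-1}}^{\theta_k}\varphi(\ell(s))\,\frac{ds}s
=\beta\log\Big(\frac k{k-1}\Big)\varphi(\hat L(k-1))+\Phi(\hat L(k-1))-\Phi(\hat L(k)).
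\]
Multiply by $k^\delta$ and sum over $2\le k\le K$. We sum the differences of $\Phi$ by parts, using $(k+1)^\delta-k^\delta\le k^{\delta-1}$. With \eqref{eq:bfractal}, this yields
\[
M_T(x)\le2+\int_1^{\theta_K}b_{\lceil s\rceil}(x)\,ds\le2+C\sum_{k=1}^Kk^{\delta-1}\varphi(\hat L(k)).
\]
Finally, $\varphi(\hat L(k))\le\varphi(L(k))+\varphi(k^\beta)$, and $\sum_kk^{\delta-1}\varphi(k^\beta)<\infty$ because $\delta<\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fractal}]
If $S(\infty)<\infty$, then $M_\infty(o)<\infty$ by Lemma~\ref{lem:upperfractal}, and Proposition~\ref{prop:criteria}(1) applies.

Suppose that $S(\infty)=\infty$. Then $L(K)\le K^\beta$ for infinitely many $K$. For such $K$ and an integer $\Lambda\ge1$,
\[
\theta_{\Lambda K}\ge\Lambda^\beta K^\beta L(K),\qquad R(o,\tilde V\setminus B_K)\,|B_K|\,L(K)\le CK^\beta L(K).
\]
If $\Lambda$ is a large constant, Lemma~\ref{lem:lower} therefore applies with $T=\lfloor\theta_{\Lambda K}\rfloor$ and gives $M_T^{B_K}(o)\ge cS(K)$. The terms of $S$ are non-increasing, so $S(\Lambda K)\le\Lambda S(K)$. Hence $\sup_{v\in\tilde V}M_T(v)\le C(1+S(K))$ by Lemma~\ref{lem:upperfractal}. Proposition~\ref{prop:criteria}(2) completes the proof.
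\end{proof}

\section{Collisions on combs over $\Z^2$ and its percolation clusters}\label{sec:planar}

In this section $\tilde G$ is an infinite connected subgraph of $\Z^2$ containing $o=0$. We take $|v|=\|v\|_\infty$ and $\delta=0$. At most $C(k+1)$ edges of $\tilde G$ leave $B_k$, so the Nash-Williams inequality gives \eqref{eq:reslower} and recurrence. The only further property we need is
\begin{equation}\label{LR}\tag{LR}
R(o,v)\le C\log(2+|v|)\qquad\text{for all }v\in\tilde V .
\end{equation}

\begin{thm}\label{thm:planar}
Let $\tilde G$ satisfy \eqref{LR}, let $f$ satisfy \eqref{Rad}, and let $\kappa\in\{0,1\}$. On $\Comb(\tilde G,f)$, we have $\cZ_\kappa=\infty$ almost surely if
\[
\sum_{k\ge1}\frac{\log^\kappa(2+\varrho(k))}{k\,(1+\varrho(k))}=\infty,
\]
and $\cZ_\kappa<\infty$ almost surely otherwise.

Condition \eqref{LR} holds for $\Z^2$. For $p\in(\frac12,1)$, it also holds for almost every realization of the infinite cluster $\mathcal C_\infty$ of Bernoulli bond percolation, conditioned on $0\in\mathcal C_\infty$. In particular, the exceptional set of clusters does not depend on the profile.
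\end{thm}

We first record a consequence of \eqref{LR} that holds for any profile. Given $x\in\tilde V$ and $N\ge0$, choose $v\in\tilde V$ with $|v|=|x|+N+1$. The walk from $x$ cannot reach $v$ in $N$ steps. By \eqref{eq:res} and the triangle inequality for $R$,
\begin{equation}\label{eq:greenlog}
\sum_{t=0}^Na_t(x)\le2\sum_{t=0}^Nq_t(x,x)\le2R(x,v)\le C\log(2+N+|x|).
\end{equation}
Since $a_t(x)$ is non-increasing, it follows that $a_t(x)\le Ct^{-1}\log(2+t+|x|)$ for $t\ge1$.

\begin{lem}\label{lem:upperplanar}
Assume \eqref{LR} and \eqref{Rad}. For all $K\ge1$ and $x\in B_K$, we have $M_{K^4}(x)\le C(1+S(K))$.
\end{lem}

\begin{proof}
For $t\ge1$, put $k_t=\lfloor t^{1/4}\rfloor$ and $\ell_t=L(k_t)\wedge k_t$. The sequence $\ell_t$ is non-decreasing. Every $v$ with $L_v<\ell_t$ lies in $B_{k_t}$. So for $\ell=\ell_t$, the bracket in \eqref{eq:key} is at most $1+Ck_t^3t^{-1}\log(2+t)\le C$. Thus
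\begin{equation}\label{eq:late}
b_t(x)\le C\varphi(\ell_t)\,a_t(x)\qquad\text{for all }t\ge1 .
\end{equation}

We improve this at times when the walk cannot yet have reached the shorter teeth near the origin. Let $n=1\vee\lfloor|x|/2\rfloor$ and $1\le t<n$. Every $v$ with $d_{\tilde G}(x,v)\le t+1$ satisfies $|v|\ge n$, and hence $L_v\ge\ell_n$. For $\ell=\ell_n\wedge\sqrt t$ the sum in \eqref{eq:key} is therefore empty, and
\[
b_t(x)\le C\varphi(\ell_n\wedge\sqrt t)\,a_t(x).
\]
If $\sqrt t<\ell_n$, apply \eqref{eq:diag} to a self-avoiding path $A$ in $\tilde G$ that starts at $x$ and has $\lceil t^{1/4}\rceil$ vertices. All of them satisfy $L_v\ge\sqrt t$ and $R(x,v)\le t^{1/4}$, so $a_t(x)\le Ct^{-3/4}$. Together with \eqref{eq:late} for $t\ge n$, we obtain
\[
b_t(x)\le C\varphi(\sqrt t)\,t^{-3/4}+C\varphi(\ell_{t\vee n})\,a_t(x)\qquad\text{for all }t\ge1 .
\]

The first term is summable. For the second, \eqref{eq:greenlog} gives $\sum_{t=1}^Na_t(x)\le C\sum_{t=1}^N1/t$ whenever $N\ge n$. Since $\varphi(\ell_{t\vee n})$ is constant for $t\le n$, and $n\le K^4$, only these partial sums enter \eqref{eq:abel}. Hence
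\[
M_{K^4}(x)\le C+C\sum_{t=1}^{K^4}\frac{\varphi(\ell_{t\vee n})}t\le C+C\sum_{t=1}^{K^4}\frac{\varphi(\ell_t)}t\le C+C\sum_{k=1}^K\frac{\varphi(L(k))+\varphi(k)}k .
\]
This is at most $C(1+S(K))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
The series diverges exactly when $S(\infty)=\infty$. If it converges, apply Lemma~\ref{lem:upperplanar} and Proposition~\ref{prop:criteria}(1).

If it diverges, then $L(K)\le K$ for infinitely many $K$. For large such $K$,
\[
C_1R(o,\tilde V\setminus B_K)\,|B_K|\,L(K)\le CK^3\log K\le K^4 .
\]
Lemma~\ref{lem:lower} gives $M_{K^4}^{B_K}(o)\ge cS(K)$. By Lemma~\ref{lem:upperplanar}, Proposition~\ref{prop:criteria}(2) applies with $T=K^4$ and $U=B_K$.

It remains to check \eqref{LR}, which is classical for $\Z^2$. For $p\in(\frac12,1)$, let $\mathcal C^n$ be the largest open cluster in $[-n,n]^2$. By Abe~\cite[Theorem 1.1, Lemma 2.1 and Remark 2.2]{Abe}, the following hold almost surely for all large $n$:
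\begin{itemize}
\item the effective resistance within $\mathcal C^n$ between any two of its vertices is at most $C\log n$;
\item every open path in $[-n,n]^2$ of diameter larger than $C\log n$ is contained in $\mathcal C^n$.
\end{itemize}
Each $v\in\mathcal C_\infty$ with $|v|\le n$ lies on an open path in $[-2n,2n]^2$ of diameter at least $n$. For large $n$, all these vertices, including $0$, therefore belong to $\mathcal C^{2n}$. Rayleigh monotonicity gives $R(0,v)\le C\log(2n)$. This proves \eqref{LR}, with a constant depending on the configuration.
\end{proof}

\section{Collisions on combs with independent teeth}\label{sec:iid}

In this section $\tilde G=\Z^d$ with $d\in\{1,2\}$ and $o=0$. The variables $L_v=1+f(v)$ are i.i.d.\ under a measure $\bP$, with an arbitrary law on $\{1,2,\dots\}\cup\{\infty\}$. For real $r\ge1$, put
\[
m(r)=\bE[L_0\wedge r],\qquad \lambda(r)=\bE[\xi_0(r)]=1+\kappa\,\bE[\log(L_0\wedge r)].
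\]

\begin{thm}\label{thm:iid}
Let $d\in\{1,2\}$ and $\kappa\in\{0,1\}$. For $\bP$-almost every profile $f$, on $\Comb(\Z^d,f)$ we have $\cZ_\kappa=\infty$ almost surely if
\[
\sum_{k\ge1}\frac{\lambda(k)}{k^{d-1}\,m(k)^{2-d/2}}=\infty,
\]
and $\cZ_\kappa<\infty$ almost surely otherwise.
\end{thm}

For $\kappa=1$, the terms of this series are comparable to those in \eqref{intro:iid}.

Let $\psi=\lambda/m$. Since $\xi_0(r)\ge\varphi(r)(L_0\wedge r)$, we have $\varphi\le\psi$. The functions $m$ and $\lambda$ are Lipschitz, with $m'(r)=\bP(L_0>r)$ and $\lambda'(r)=\kappa\bP(L_0>r)/r$ almost everywhere. As $m(r)\le r$ and $\lambda\ge1$, it follows that $\psi$ is non-increasing. So is the sequence
\[
\sigma_t=t^{-d/2}\,\psi(\sqrt t)\,m(\sqrt t)^{d/2-1},\qquad t\ge1 .
\]
Put $\Sigma_T=\sum_{t=1}^T\sigma_t$. Then $\Sigma_{2T}\le2\Sigma_T$. Grouping the terms with $k^2\le t<(k+1)^2$ shows that the series in the theorem diverges exactly when $\Sigma_\infty=\infty$.

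\subsection{Upper bound for the mean weight}
We first work under the condition
\begin{equation}\label{eq:case}
d=2,\qquad\text{or}\qquad d=1\text{ and }m(r)\ge\sqrt r\text{ for all large }r .
\end{equation}

\begin{lem}\label{lem:upperiid}
Assume \eqref{eq:case}. There is an almost surely finite random variable $t_*$, which is a function of $(L_v)_{v\ne0}$, such that $M_T(0)\le t_*+C\Sigma_T$ for all $T\ge1$.
\end{lem}

\begin{proof}
For $t\ge1$, put
\[
\ell=t^{1/(2d)},\qquad s=\big\lceil(t/m(\ell))^{1/(d+1)}\big\rceil .
\]
Since $m(\ell)\le\ell$, we have $s\ge t^{1/4}$. Tile $\Z^d$ by cubes of $s^d$ sites. Let $\mathcal G_t$ be the event that, whatever value is substituted for $L_0$, every cube $Q$ of the tiling that meets $[-t-1,t+1]^d$ satisfies
\begin{equation}\label{eq:goodbox}
\sum_{v\in Q}(L_v\wedge\ell)\ge\tfrac12s^dm(\ell),\qquad\sum_{v\in Q}\xi_v(\ell)\le2s^d\lambda(\ell).
\end{equation}
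These sums have independent terms in $[0,\ell]$ and $[0,1+\log\ell]$, respectively. For large $t$,
\[
\frac{s^dm(\ell)}\ell\ge t^{1/8},\qquad\frac{s^d\lambda(\ell)}{1+\log\ell}\ge t^{1/8}.
\]
For $d=1$, the first ratio is at least $\sqrt{m(\sqrt t)}$ and we used \eqref{eq:case}. The other cases follow from $s\ge t^{1/4}$.

By Chernoff's bound, each sum deviates from its mean by more than a quarter of that mean with probability at most $2\exp(-ct^{1/8})$. For large $t$, changing $L_0$ alters it by at most another quarter of the mean. A union bound over the cubes gives $\sum_t\bP(\mathcal G_t^c)<\infty$. Let $t_*\ge1$ be the least integer such that $\mathcal G_t$ holds for all $t\ge t_*$.

Fix $t\ge t_*$ and let $u=q_t(0,\cdot)+q_{t+1}(0,\cdot)$. On the base, $u$ vanishes outside $[-t-1,t+1]^d$. For a cube $Q$ as above and $v,v'\in Q$, we have $u(v)^2\le2u(v')^2+2ds\,\cE_Q(u)$, where $\cE_Q$ is the energy on the base edges inside $Q$. Averaging over $v'$ with weights $L_{v'}\wedge\ell$ and using \eqref{eq:goodbox}, we find
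\[
\sum_{v\in Q}\xi_v(\ell)u(v)^2\le2s^d\lambda(\ell)\max_Qu^2
\le8\psi(\ell)\sum_{v\in Q}(L_v\wedge\ell)u(v)^2+4d\,s^{d+1}\lambda(\ell)\,\cE_Q(u).
\]
Here $s^{d+1}\lambda(\ell)\le Ct\psi(\ell)$. Sum over $Q$, and use \eqref{eq:energy}--\eqref{eq:tobase} and $\varphi\le\psi$. This gives
\[
b_t(0)\le C\,\psi(t^{1/(2d)})\,a_t(0)\qquad\text{for }t\ge t_* .
\]

If $d=1$, apply \eqref{eq:diag} to the cube containing $0$. It gives $a_t(0)\le C(t\,m(\sqrt t))^{-1/2}$, so $b_t(0)\le C\sigma_t$ for $t\ge t_*$. If $d=2$, then \eqref{eq:greenlog} and \eqref{eq:abel} give
\[
\sum_{t=1}^T\psi(t^{1/4})\,a_t(0)\le C\sum_{t=1}^T\frac{\psi(t^{1/4})}t\le C\Sigma_T,
\]
where the last step follows by comparison with an integral and the substitution $t=r^2$. In both cases, the times $t<t_*$ contribute at most $t_*$ to $M_T(0)$.
\end{proof}

\subsection{Lower bound for the mean weight}
The next lemma does not require \eqref{eq:case}.

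\begin{lem}\label{lem:loweriid}
Suppose that $\Sigma_\infty=\infty$. Let $U\subseteq\Z^d$ be a random set determined by the profile. Assume that for every $v$, the event $\{v\notin U\}$ is independent of $L_v$ and has probability at most $1/64$. Then, with positive $\bP$-probability, $M^U_{2T}(0)\ge c\Sigma_T$ for infinitely many $T$.
\end{lem}

\begin{proof}
Let $J_t(y)=\sum_{n\le t}q_n(0,y)$. Hardy's inequality gives
\[
\sum_{t=0}^{2T}\frac{J_t(y)^2}{(t+1)^2}\le4\sum_{t=0}^{2T}q_t(0,y)^2 .
\]
The time needed to descend a tooth from height $h$ is stochastically dominated by the hitting time of $0$ for a simple random walk on $\Z$ started at $h$. So for $h\le\sqrt t$, symmetry and the strong Markov property give $J_{2t}(v,h)\ge\PP_{(v,h)}(H_v\le t)\,J_t(v)\ge cJ_t(v)$. Keeping only even times in Hardy's inequality and using \eqref{eq:harm}, we obtain
\begin{equation}\label{eq:hardy}
M_{2T}^U(0)\ge c\sum_{t=1}^Tt^{-2}\sum_{v\in U}\xi_v(\sqrt t)\,J_t(v)^2 .
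\end{equation}

Fix a large $t$, and write $\xi_v,m,\lambda$ for the values at $\sqrt t$. For a small constant $\eta>0$, let
\[
N=\lceil\eta t/m\rceil,\qquad B=\{v\in\Z^d:\|v\|_\infty\le4\sqrt N\}.
\]
For large $t$ we have $\eta\sqrt t\le N\le2\eta t/m$. Let $\zeta_0=0$, let $\zeta_i$ be the time at which $X$ completes its $i$-th horizontal step, and put $\tilde X_i=X_{\zeta_i}$. Under the annealed law $\bE[\PP_0(\cdot)]$, the process $\tilde X$ is a simple random walk on $\Z^d$ independent of the profile. We claim that, for small $\eta$ and then large $t$, each of the following four events has annealed probability at most $1/16$.

\smallskip
(a) \emph{The event $\zeta_N>t$.} An excursion into the tooth at $v$ has mean duration $2f(v)$, and it lasts longer than $n$ with probability at most $Cn^{-1/2}$. The number of excursions before the next horizontal step is geometric with mean at most $1$. Hence, given the profile and the walk up to time $\zeta_i$, the mean of $(\zeta_{i+1}-\zeta_i)\wedge t$ is at most $C(L_{\tilde X_i}\wedge\sqrt t)$. By Markov's inequality for $\sum_{i<N}((\zeta_{i+1}-\zeta_i)\wedge t)$, the probability is at most $CNm/t\le C\eta$.

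\smallskip
(b) \emph{The event that $\tilde X_i\notin B$ for some $i<N$.} The bound follows from Doob's inequality, since the squared Euclidean norm of $\tilde X_N$ has mean $N$.

\smallskip
(c) \emph{The event $\sum_{i<N}\xi_{\tilde X_i}<N\lambda/2$.} Given $\tilde X$, this sum has mean $N\lambda\ge N$. Its conditional variance is at most $(1+\log t)^2$ times the number of pairs $i,j<N$ with $\tilde X_i=\tilde X_j$, and this number has mean at most $CN^{3/2}$. By Chebyshev's inequality, the probability is at most $C(1+\log t)^2N^{-1/2}$, which tends to $0$.

\smallskip
(d) \emph{The event $\sum_{i<N}\xi_{\tilde X_i}\one\{\tilde X_i\notin U\}>N\lambda/4$.} By the assumptions on $U$, this sum has mean at most $N\lambda/64$. Markov's inequality gives the bound.

\smallskip
Outside these four events,
\[
\sum_{n\le t}\sum_{v\in U\cap B}\xi_v\one\{X_n=v\}\ge N\lambda/4 .
\]
So with $\bP$-probability at least $1/2$, this inequality has $\PP_0$-probability at least $1/2$, and then $\sum_{v\in U\cap B}\xi_vJ_t(v)\ge cN\lambda$. Also, $\sum_{v\in B}\xi_v\le4|B|\lambda$ with $\bP$-probability at least $3/4$. Both bounds hold on an event $E_t$ with $\bP(E_t)\ge1/4$. On $E_t$, the Cauchy--Schwarz inequality gives
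\[
\sum_{v\in U}\xi_vJ_t(v)^2\ge\frac{c\,N^2\lambda}{|B|}\ge c\,\lambda N^{2-d/2}\ge c\,t^2\sigma_t .
\]

By \eqref{eq:hardy}, there is a deterministic $t_1$ such that $M^U_{2T}(0)\ge c\sum_{t=t_1}^T\sigma_t\one_{E_t}$. The last sum is at most $\Sigma_T$, and for large $T$ its mean is at least $\Sigma_T/5$. It is therefore at least $\Sigma_T/10$ with probability at least $1/10$. By Fatou's lemma, with probability at least $1/10$ this happens for infinitely many $T$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
Assume first that \eqref{eq:case} holds. If $\Sigma_\infty<\infty$, apply Lemma~\ref{lem:upperiid} and Proposition~\ref{prop:criteria}(1).

Suppose that $\Sigma_\infty=\infty$. Let $t_*(v)$ be the variable $t_*$ for the profile recentred at $v$; it is independent of $L_v$. Choose $\Lambda$ with $\bP(t_*>\Lambda)\le1/64$, and put $U=\{v:t_*(v)\le\Lambda\}$. By Lemma~\ref{lem:upperiid},
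\[
\sup_{v\in U}M_{2T}(v)\le\Lambda+C\Sigma_T\qquad\text{for all }T\ge1 .
\]
By Lemma~\ref{lem:loweriid} and Proposition~\ref{prop:criteria}(2), the set of profiles for which $\cZ_\kappa=\infty$ almost surely has positive $\bP$-probability. This set is translation invariant by \eqref{eq:01}, so by ergodicity it has probability one.

Now assume that \eqref{eq:case} fails. Then $d=1$, and $m(r)<\sqrt r$ for arbitrarily large $r$. For such $r$,
\[
\Sigma_\infty\ge m(r)^{-3/2}\sum_{1\le t\le r^2}t^{-1/2}\ge cr^{1/4}.
\]
So the series diverges for both values of $\kappa$. Since $\cZ_0\le\cZ_1$, it suffices to treat $\kappa=0$. Lemma~\ref{lem:loweriid} with $U=\Z$ gives $\bP(M_\infty(0)=\infty)>0$. For neighbours $x,x'$ we have $q_{t+1}(x,y)\ge q_t(x',y)/3$. The event $\{M_\infty(0)=\infty\}$ is therefore translation invariant, and so has probability one.

We finish with the argument of~\cite{HP}. Let $e(v)$ be the $\PP_{v,v}$-probability that no collision occurs on the base at a positive time. Decomposing according to the last collision on the base gives
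\begin{equation}\label{eq:last}
\PP_{0,0}(\cZ_0<\infty)=\sum_{v\in\Z}\sum_{t\ge0}\deg(v)^2\,q_t(0,v)^2\,e(v).
\end{equation}
Take expectations and translate the term indexed by $v$ by $-v$. Since $q_t$ is symmetric,
\[
1\ge\sum_{v\in\Z}\sum_{t\ge0}\bE\big[q_t(0,-v)^2\,e(0)\big]=\bE\big[e(0)\,M_\infty(0)\big].
\]
Hence $e(0)=0$ almost surely, and by stationarity $e(v)=0$ for all $v$ almost surely. By \eqref{eq:last}, $\cZ_0=\infty$ almost surely.
\end{proof}

\end{document}
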